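\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sL}{\mathsf L}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\outline}{\smallskip\noindent{\bf Outline of the strategy.} }

\title[Complete Steklov asymptotics on curvilinear polygons]{Complete asymptotics for the Steklov spectrum of curvilinear polygons}
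\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the eigenvalues $\sigma_n$ of the Steklov problem for $-\Delta+M^2$ on a curvilinear polygon, with arbitrary angles in $(0,2\pi)$, up to an error $O(n^{-\infty})$. To this accuracy they are the roots of a finite secular equation whose matrix has a complete expansion in powers and logarithms of the spectral parameter. We compute the first term of this expansion that is not determined by the local geometry of the boundary. Its order is $n^{-2\pi/\alpha_+}$, where $\alpha_+$ is the largest angle.

As an application, we remove the $\e$ losses, and the error caused by $M$, from the approximation theorem of Galkowski, Malagutti and Wang. A logarithm remains in one resonant case. Two mean value formulas show that the orders $n^{-1}$ and $n^{-2\pi/\alpha_+}$ so obtained are attained.
\end{abstract}

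\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cP\subset\R^2$ be a bounded Lipschitz domain with piecewise smooth boundary and outer unit normal $\nu$, and let $M\ge0$. This article concerns the eigenvalues $0\le\sigma_0\le\sigma_1\le\cdots$ of
\begin{equation}\label{e:stek}
(-\Delta+M^2)u=0\ \text{ in }\cP,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\cP .
\end{equation}
When the boundary is smooth and $M=0$, they are known up to $O(n^{-\infty})$ \cite{Ro,GPPS}. Our aim is to reach the same accuracy in the presence of corners. All estimates below are uniform for $M$ in a fixed interval $[0,M_0]$.

\begin{definition}[Curvilinear polygons]
We call such a domain a \emph{curvilinear polygon}. Its boundary consists of $J$ edges, smooth up to their endpoints, which meet at vertices $x_1,\dots,x_J$ with interior angles $\alpha_j\in(0,2\pi)$. The vertices are the \emph{corners}, where $\partial\cP$ is not $C^\infty$, together with one marked point on each smooth boundary component. We assume that there is a corner, let $\alpha_+$ be the largest angle at a corner, and put
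\[
\mu_j=\pi/\alpha_j,\qquad \mu_*=\pi/\alpha_+>\tfrac12 .
\]
We write $\ell_e$ for the length of the edge $e$, $L$ for the perimeter, and $\kappa$ for the curvature, which is positive for a disc. The \emph{$k$-jet at $x_j$} consists of $\alpha_j$ and the derivatives of order at most $k-2$ of the curvatures of the two edges at $x_j$.
\end{definition}

\begin{definition}[Secular equations]
The $2J$ ends of edges index the coordinates of $\C^{2J}=\bigoplus_j\C^2$, with one summand for each vertex. If $\iota$ is an end of $e$, then $\bar\iota$ is the other end. For real numbers $\Theta=(\Theta_e)$, define $T_\Theta$ by $(T_\Theta b)_{\bar\iota}=e^{i\Theta_e}b_\iota$. Set
\[
\Sigma(\alpha)=\begin{pmatrix}-i\cos\frac{\pi^2}{2\alpha}&\sin\frac{\pi^2}{2\alpha}\\[2pt] \sin\frac{\pi^2}{2\alpha}&-i\cos\frac{\pi^2}{2\alpha}\end{pmatrix},\qquad S^0=\bigoplus_j\Sigma(\alpha_j),\qquad W^0(\lambda)=T_{\lambda\ell}S^0 .
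\]
A \emph{root} of a family $W(\lambda)$ of unitary matrices is a number $\lambda$ with $\ker(I-W(\lambda))\ne0$. Its multiplicity is the dimension of this kernel. The roots $\lambda_n^0$, $n\in\Z$, of $W^0$ are the eigenvalues of the basic Steklov Dirac operator of \cite{GMW}. As there, they are listed in nondecreasing order with $\lambda^0_n=-\lambda^0_{-n-1}$.

A smooth unitary family $W(\lambda)$, $\lambda\gg1$, is \emph{admissible} if $W-W^0$ and its derivative tend to $0$ as $\lambda\to\infty$. Its large roots then have a unique nondecreasing labeling $\lambda_n(W)$ with $\lambda_n(W)-\lambda_n^0\to0$ (Lemma~\ref{l:roots}).
\end{definition}

Galkowski, Malagutti and Wang \cite[Theorem 1.3]{GMW} proved that, for every $\e>0$,
\begin{equation}\label{e:GMW1}
\sigma_n=\lambda_n^0+O(n^{-1+\e}).
\end{equation}
They also proved that replacing $\Sigma(\alpha_j)$ by suitable matrices depending on $\lambda$ and on the $(k_0+1)$-jet at $x_j$ gives roots $\lambda_n$ with
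\begin{equation}\label{e:GMW2}
\sigma_n=\sqrt{\lambda_n^2+M^2}+O\big(n^{-2\pi/\alpha_++\e}+n^{-1-k_0+\e}+M^{2-\e}n^{-2+\e}\big).
\end{equation}
To go past the order $n^{-2\pi/\alpha_+}$ we need a global quantity. Near a corner $x_j$ we use $r=|z-x_j|$ and the polar angle $\theta$, reparametrized affinely on each circle so that the two edges are $\theta=\pm\alpha_j/2$.

\begin{definition}[The interaction matrix]\label{d:G}
A corner is \emph{maximal} if its angle is $\alpha_+$. For a maximal corner $x_k$, let $\zeta_k$ be the solution of $(-\Delta+M^2)\zeta_k=0$ that vanishes on the edges, equals $r^{-\mu_*}\cos\mu_*\theta+o(r^{-\mu_*})$ at $x_k$, and is bounded near the other corners. It has an expansion in powers of $r$ and $\log r$ at each corner (see \S\ref{s:spaces}). For $x_j$ maximal, let $G_{jk}$ be the Fourier coefficient of $\cos\mu_*\theta$ in the term of order $r^{\mu_*}$, without logarithm, at $x_j$. Put $G_{jk}=0$ unless both vertices are maximal corners. Let $\mathbf G$ be the $2J\times2J$ matrix with blocks $G_{jk}\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
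\end{definition}

Let $\cE\subset[0,\infty)$ be the additive semigroup generated by $0$, $1$ and the $\mu_j$.

\begin{theorem}\label{t:main}
Let $\cP$ be a curvilinear polygon. There are real phases $\Theta_e(\lambda)$ and unitary matrices $S(\lambda)$ with termwise differentiable expansions
\begin{gather}
\Theta_e\sim\lambda\ell_e-\frac{M^2\ell_e}{2\lambda}+M^2\sum_{k\ge2}\lambda^{-k}\int_e p_k\,ds,\label{e:Theta}\\
S\sim\sum_{\gamma\in\cE}\sum_{p=0}^{p_\gamma}\lambda^{-\gamma}(\log\lambda)^pS_{\gamma,p},\label{e:Sexp}
\end{gather}
where the $p_k$ are universal polynomials in $M^2$, $\kappa$ and the derivatives of $\kappa$, such that $T_\Theta S$ is admissible and
\begin{equation}\label{e:main}
\sigma_n=\lambda_n(T_\Theta S)+O(n^{-\infty}).
\end{equation}
Moreover, for some $\e>0$,
\begin{multline}\label{e:first}
S=\bigoplus_j\Big(\Sigma(\alpha_j)+\sum_{1\le k\le2\mu_*}\lambda^{-k}\Sigma_{j,k}+\lambda^{-2\mu_*}(\log\lambda)\Sigma_j'\Big)\\
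+i\lambda^{-2\mu_*}\frac{\pi\mu_*}{\Gamma(1-\mu_*)^2}\,S^0\mathbf G+O(\lambda^{-2\mu_*-\e}).
\end{multline}
Here $\Sigma_{j,k}$ depends only on $M$ and the $(k+1)$-jet at $x_j$. The matrix $\Sigma_j'$ vanishes unless $x_j$ is maximal and $2\mu_*$ is an odd integer, and then depends only on $M$ and the $(2\mu_*+1)$-jet. These matrices vanish if $M=0$ and the jet in question is that of a straight wedge.
\end{theorem}

Truncating \eqref{e:first} gives the sharp form of \eqref{e:GMW1} and \eqref{e:GMW2}. For $k_0\ge0$, keep in the $j$th block of the direct sum in \eqref{e:first} the terms with $k\le k_0$, and keep the logarithmic term if $k_0\ge2\mu_*$. Let $\Sigma_j^{k_0}(\lambda)$ be the unitary polar factor of the result, and put $W_M^{k_0}=T_\Theta\bigoplus_j\Sigma_j^{k_0}$. This family is built from the $(k_0+1)$-jets at the vertices and from integrals of local densities along the edges.

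\begin{theorem}\label{t:local}
Let $\cP$ be a curvilinear polygon and $k_0\ge0$. Then
\begin{gather}
\sigma_n=\lambda_n^0+O(n^{-1}),\label{e:sharp1}\\
\sigma_n=\lambda_n(W_M^{k_0})+O(\delta_n),\label{e:sharp2}\\
\sigma_n=\sqrt{\lambda_n(W_0^{k_0})^2+M^2}+O(\delta_n+M^2n^{-2}).\label{e:sharp3}
\end{gather}
Here $\delta_n=n^{-2\pi/\alpha_+}+n^{-1-k_0}$, except that $\delta_n=n^{-1-k_0}\log n$ if $k_0+1=2\pi/\alpha_+$ is an odd integer. If $\pi/\alpha_+\in\N$ and $k_0\ge2\pi/\alpha_+$, one may take $\delta_n=n^{-2\pi/\alpha_+-\e}$ for some $\e>0$.
\end{theorem}

Thus a local model reaches the accuracy $n^{-2\pi/\alpha_+}$ for every $M$. For $M>0$ and $\alpha_+<\pi$, this gains a power of $n$ over \eqref{e:GMW2}. Our last theorem evaluates the errors on average. We write $\Av(t_n)=\lim_{N\to\infty}N^{-1}\sum_{n\le N}t_n$, and $\kappa_{j,1},\kappa_{j,2}$ for the curvatures of the two edges at $x_j$.

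\begin{theorem}\label{t:optimal}
Let $\cP$ be a curvilinear polygon and $k_0\ge2\mu_*$. Then
\begin{gather}
\Av\big(\sigma_n(\sigma_n-\lambda_n^0)\big)=\frac{M^2}2+\frac1{12L}\sum_j\Big(\frac{\pi^2}{\alpha_j^2}-1\Big)(\kappa_{j,1}+\kappa_{j,2})\cot\frac{\alpha_j}2,\label{e:mean1}\\
\Av\big(\sigma_n^{2\mu_*}(\sigma_n-\lambda_n(W_M^{k_0}))\big)=-\frac{\pi\mu_*}{L\,\Gamma(1-\mu_*)^2}\sum_jG_{jj}.\label{e:mean2}
\end{gather}
If $\pi/\alpha_+\notin\N$, then also:
\begin{enumerate}
\item[(i)] If $\cP$ is a convex polygon with straight edges and $M=0$, then $\sigma_n-\lambda_n^0=O(n^{-2\pi/\alpha_+})$ and $\Av\big(n^{2\pi/\alpha_+}(\sigma_n-\lambda_n^0)\big)>0$.
\item[(ii)] For every $\cP$ and $M$ there are congruent closed discs $D,D'\subset\cP$ such that
\[
\Av\big(n^{2\pi/\alpha_+}(\sigma_n(\cP\setminus D)-\sigma_n(\cP\setminus D'))\big)\neq0 .
\]
\end{enumerate}
\end{theorem}

By \eqref{e:mean1}, the order in \eqref{e:sharp1} cannot be improved, even for $M=0$. The two domains in (ii) have locally isometric boundaries, so no local model has error $o(n^{-2\pi/\alpha_+})$ on both. When $\pi/\alpha_+\in\N$ the coefficient of $\mathbf G$ in \eqref{e:first} vanishes. Theorem~\ref{t:main} still gives all orders in that case, but we do not identify the first nonzero nonlocal term.

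\medskip
\noindent{\bf Previous work on corners.}
Levitin, Parnovski, Polterovich and Sher \cite{LPPS1,LPPS2} introduced the numbers $\lambda_n^0$, using the sloping beach solutions of Peters \cite{Pe}. They proved $\sigma_n=\lambda_n^0+O(n^{-\e_0})$ for some $\e_0>0$ when $M=0$, $\cP$ is simply connected and all angles are less than $\pi$. The estimates \eqref{e:GMW1} and \eqref{e:GMW2} were obtained in \cite{GMW} from a scattering theory for the Dirichlet-to-Neumann map. Galkowski and Wang \cite{GW} proved a lower bound of order $n^{-2\pi/\alpha_+}$ along a subsequence, for $M=0$ and a family of domains with one corner. The idea of moving a hole, and its relation to a capacity, are theirs. Theorem~\ref{t:optimal}(ii) extends their result to all curvilinear polygons with $\pi/\alpha_+\notin\N$. For the related sloshing problem with vertical walls, curvature corrections go back to Davis \cite{Da} and Ursell \cite{Ur}.

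From \cite{GMW} we use one fact without proof, the following consequence of \eqref{e:GMW1}:
\begin{equation}\label{e:rough}
\sigma_n-\lambda_n^0\to0\quad\text{as }n\to\infty,\text{ uniformly for }M\in[0,M_0].
\end{equation}
It serves only to count eigenvalues.

\subsection{Sketch of the strategy and outline of the paper}
Given the amplitudes of the waves arriving at the vertices, we build a solution of \eqref{e:stek} to all orders. It consists of waves running along the edges and of a field that does not oscillate. At distance $\lambda^{-1}$ from a corner this field solves a Robin problem on a wedge. At distance $1$ it solves a Dirichlet problem on $\cP$. A wave hitting $x_k$ creates a field of size $\lambda^{-\mu_k}$ in the interior, and this field emits a wave of size $\lambda^{-\mu_k-\mu_j}$ from $x_j$. This is the origin of $\mathbf G$.

The method is that of matched asymptotic expansions \cite{Il}, which Leppington \cite{Le} applied formally to short water waves. We use it in the geometric form described by Grieser \cite{Gr}. Section~\ref{s:wedge} solves the wedge problem and Section~\ref{s:edge} constructs the waves. Section~\ref{s:construct} combines them and produces $S$. Section~\ref{s:terms} computes the first terms of $S$. Theorems~\ref{t:main} and~\ref{t:local} are proved in Section~\ref{s:spec}, and Theorem~\ref{t:optimal} in Section~\ref{s:mean}.

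\section{The model problem on an infinite wedge}\label{s:wedge}

In this section $\alpha\in(0,2\pi)$ and $\mu=\pi/\alpha>\frac12$. We solve the inhomogeneous Robin problem on the wedge $\{R>0,\ |\theta|<\alpha/2\}$.

\outline
The Mellin transform turns the boundary condition into a first order difference equation. This reduction is classical, see \cite{Ma,Eh}. We solve the homogeneous equation explicitly and then vary the constant. The two ends of a vertical line in the Mellin variable correspond to incoming and outgoing waves.

\subsection{Notation}
Let $\vartheta_1=\alpha/2-\theta$ and $\vartheta_2=\alpha/2+\theta$ be the angles measured from the first and second sides. Fix a real $\chi\in C_c^\infty([0,2))$ equal to $1$ on $[0,1]$, and define
\[
\sL_0U=\Big(R^2\Delta U,\ \frac R{1+R}(\partial_\nu-1)U\big|_{\text{sides}}\Big),\qquad
E_\iota=(1-\chi(R))\,\chi(8\vartheta_\iota/\alpha)\exp(iRe^{i\vartheta_\iota}).
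\]
The waves $E_1,E_2$ are outgoing and their conjugates are incoming. Note that $\sL_0E_\iota$ vanishes for $R\le1$ and decreases rapidly as $R\to\infty$.

\begin{definition}[Slow functions]
A function is in $\dot\cC$ if it and all its derivatives with respect to $R\partial_R$ and $\partial_\theta$ are $O(R^\delta)$ as $R\to0$, for every $\delta<\frac12$. Put $\cC=\C+\dot\cC$. Let $\cF\subset\R$ have finitely many elements below any given number. A function is \emph{slow with exponents in $\cF$} if it is smooth for $R>0$, lies in $\cC$, and has a differentiable expansion as $R\to\infty$ in terms $R^{-c}(\log R)^qY(\theta)$. Here $c\in\cF$, $Y$ is smooth, and finitely many $q$ occur for each $c$. The same terms apply to functions on the sides.
\end{definition}

Write $\hat f(s)=\int_0^\infty fR^{s-1}dR$ and $t=\Im s$. A function of $s$ is \emph{rapidly decreasing} if it and its $\theta$-derivatives are $O(|t|^{-\infty})$ in vertical strips. Let $\cF\subset[0,\infty)$. The slow functions in $\dot\cC$ with exponents in $\cF$ are exactly the inverse Mellin transforms, along $\Re s=-\frac14$, of rapidly decreasing meromorphic functions on $\Re s>-\frac12$ with poles in $\cF$.

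The even ($+$) and odd ($-$) harmonic extensions of $R^{-s}$ from the first side are $R^{-s}K_\pm$, where
\[
K_+=\frac{\cos s\theta}{\cos(s\alpha/2)},\qquad K_-=\frac{\sin s\theta}{\sin(s\alpha/2)} .
\]
Their $\theta$-derivatives on the first side are
\[
m_+(s)=-s\tan(s\alpha/2),\qquad m_-(s)=s\cot(s\alpha/2).
\]
Both equal $is$ as $t\to-\infty$ and $-is$ as $t\to+\infty$, up to exponentially small errors. Finally, put
\[
\omega_\pm=\frac\pi4(1\mp\mu),\qquad c_\mu=\frac{\sqrt\mu}{\Gamma(1-\mu)} .
\]
Then $\Sigma(\alpha)$ acts on the vector $(1,\pm1)$ as multiplication by $e^{-2i\omega_\pm}$.

\subsection{The homogeneous problem}

\begin{lemma}\label{l:phi}
There are meromorphic functions $\phi_\pm$ with $\phi_\pm(s+1)=m_\pm(s)\phi_\pm(s)$ and the following properties. They have no zeros in $-\frac12<\Re s<1$. The only pole in $-\frac12<\Re s<1+\mu$ is a simple pole of $\phi_+$ at $0$. We have $\phi_+(\mu)=\alpha c_\mu/2$. In vertical strips,
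\[
\phi_\pm(s)=\tfrac12\Gamma(s)\big(e^{i(\pi s/2-\omega_\pm)}+e^{-i(\pi s/2-\omega_\pm)}\big)\big(1+O(e^{-c|t|})\big).
\]
\end{lemma}

\begin{proof}
For $0<\Re s<1+\mu$ define the Malyuzhinets type function $\Psi$ by
\[
\log\Psi(s)=\int_0^\infty\Big(\frac{\cosh((2s-1-\mu)x)}{2\sinh x\,\cosh\mu x}-\frac1{2x}\Big)\frac{dx}x .
\]
The classical integrals
\[
\int_0^\infty\frac{\sinh ax}{\cosh\mu x}\frac{dx}x=\log\tan\Big(\frac\pi4+\frac{\pi a}{4\mu}\Big),\qquad
\int_0^\infty\Big(\frac{\cosh ax}{\sinh x}-\frac1x\Big)\frac{dx}x=-\log\Big(2\cos\frac{\pi a}2\Big)
\]
give
\[
\Psi(s+1)=\tan(s\alpha/2)\Psi(s),\qquad \Psi(s)\Psi(1-s)=\frac1{2\sin\pi s}.
\]
The first identity continues $\Psi$ meromorphically. In $-\frac12<\Re s<1+\mu$ it has no zeros, and its only pole is a simple pole at $0$. Letting $s\to0$ in both identities gives $\Psi(1)^2=1/(4\mu)$. By symmetry of the integral, $\Psi(\mu)=\Psi(1)=1/(2\sqrt\mu)$.

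Next, $\log\Psi$ is half the finite part of $\int_\R e^{(2s-1-\mu)x}(2x\sinh x\cosh\mu x)^{-1}dx$. Moving the contour slightly off the real axis and adding half the residue at $0$ gives
\[
\log\Psi(s)=\pm\tfrac{i\pi}4(2s-1-\mu)+O(e^{-c|t|}),\qquad t\to\pm\infty .
\]
By the difference equation, the corresponding asymptotics of $\Psi$ hold in every vertical strip. All assertions now follow with
\[
\phi_+(s)=\frac{\Gamma(s)}{2\Psi(1-s)}=\frac{\pi\Psi(s)}{\Gamma(1-s)},\qquad \phi_-(s)=\frac{\Gamma(s)}{2\Psi(s)} .\qedhere
\]
\end{proof}

\begin{lemma}[Mellin inversion]\label{l:inv}
Fix a parity $\pm$. Let $\hat u$ be meromorphic in $\Re s>-\frac12$ with real poles. Suppose it has no pole in $\Re s<1$ except, in the even case, a simple pole at $0$. Suppose also that $\hat u(s)-\Gamma(s)(be^{i\pi s/2}+ae^{-i\pi s/2})$ is rapidly decreasing. Then
\[
U=\frac1{2\pi i}\int_{\Re s=1/4}\hat u(s)K_\pm(s,\theta)R^{-s}ds
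\]
is harmonic, and $U=b(E_1\pm E_2)+a(\bar E_1\pm\bar E_2)+V$ with $V$ slow. The expansion of $V$ is the sum of the residues of $-\hat uK_\pm R^{-s}$ in $\Re s>0$. On the first side, $R(\partial_\nu-1)U$ is the inverse Mellin transform of $m_\pm(s)\hat u(s)-\hat u(s+1)$ along $\Re s=-\frac14$.
\end{lemma}

\begin{proof}
On closed subsectors the integrand decays exponentially, and the expansions at $0$ and $\infty$ follow by moving the contour. The residue at $s=0$ does not depend on $\theta$.

Let $0\le\vartheta_1\le\alpha/4$. Up to an exponentially small relative error, $K_\pm$ equals $e^{-is\vartheta_1}$ as $t\to-\infty$ and $e^{is\vartheta_1}$ as $t\to+\infty$. The exact solutions $\exp(iRe^{i\vartheta_1})$ and $\exp(-iRe^{-i\vartheta_1})$ have Mellin transforms $\Gamma(s)e^{\pm is(\pi/2-\vartheta_1)}$. Subtracting $b$ times the first and $a$ times the second therefore leaves a rapidly decreasing transform, and we can move the contour again.

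For the boundary condition, apply $R\partial_\nu-R$ to this difference. The transform of the first term is holomorphic in $|\Re s|<\frac12$, because $m_+(0)=0$. So its contour can be moved to $\Re s=-\frac14$. The contour for the difference itself can be moved to $\Re s=\frac34$. The contributions of the two exact solutions cancel, which gives the last claim.
\end{proof}

Taking $\hat u=\phi_\pm$ gives Peters' solutions \cite{Pe}, together with the leading coefficient of their slow parts.

\begin{lemma}\label{l:peters}
There are solutions $U_\pm=\Re\big(e^{-i\omega_\pm}(E_1\pm E_2)\big)+V_\pm$ of $\sL_0U_\pm=0$, with $V_\pm$ slow and, for some $\e>0$,
\[
V_+=c_\mu R^{-\mu}\cos\mu\theta+O(R^{-\mu-\e}),\qquad V_-=O(R^{-\mu-\e}).
\]
\end{lemma}

\begin{proof}
In $0<\Re s\le\mu$ the function $\phi_-K_-$ has no pole. The only possible pole of $\phi_+K_+$ there is at $\mu$, with residue $-2\alpha^{-1}\phi_+(\mu)\cos\mu\theta$.
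\end{proof}

\subsection{Outgoing solutions}

\begin{lemma}[Existence]\label{l:exist}
Let $\cF\subset[0,\infty)$ contain $\mu\N$ and satisfy $\cF+1\subset\cF$. Let $F$ and $F_\partial$ be in $\dot\cC$ and slow with exponents in $\cF$. Then there are $b_1,b_2\in\C$ and a slow $V$ with exponents in $\cF$, depending linearly on the data, such that
\[
\sL_0(V+b_1E_1+b_2E_2)=(F,F_\partial).
\]
\end{lemma}

\begin{proof}
1. Solve $R^2\Delta V_1=F$ with boundary values $-(1-\chi(R))F_\partial$ by Mellin inversion along $\Re s=-\frac14$. The solution operator of the Dirichlet problem for $\partial_\theta^2+s^2$ has poles only in $\mu\Z\setminus\{0\}$ and is polynomially bounded for large $|t|$. So $V_1$ is in $\dot\cC$ and is slow with exponents in $\cF$. It remains to find a harmonic $U$ with
\[
R(\partial_\nu-1)U=g:=(1+R)F_\partial+RV_1-R\partial_\nu V_1 .
\]
For $R\ge2$ we have $g=F_\partial-R\partial_\nu V_1$. Hence $g$ is also in $\dot\cC$ and slow with exponents in $\cF$. By linearity we may assume that $g$ has a parity, which we drop from the notation.

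2. The function $q(s)=\hat g(s)/\phi(s+1)$ is holomorphic and rapidly decreasing in $-\frac12<\Re s<0$. For $c\in(-\frac12,0)$ and $c<\Re s<c+1$, put
\[
\Phi(s)=\int_{\Re s'=c}\frac{q(s')\,ds'}{1-e^{2\pi i(s'-s)}} .
\]
As $c$ varies, this defines a holomorphic function on $-\frac12<\Re s<1$. The residue theorem gives $\Phi(s)-\Phi(s+1)=q(s)$. Up to $O(|t|^{-\infty})$, $\Phi$ equals $0$ as $t\to+\infty$ and equals $\Phi_\infty=\int q\,ds'$ as $t\to-\infty$.

Hence $\hat u=\phi\Phi$ solves $m(s)\hat u(s)-\hat u(s+1)=\hat g(s)$. This equation continues $\hat u$ to the right, with poles in $\cF$. It also shows that
\[
\hat u-\tfrac12\Phi_\infty e^{-i\omega}\,\Gamma(s)e^{i\pi s/2}
\]
is rapidly decreasing in every strip. Apply Lemma~\ref{l:inv} with $a=0$.
\end{proof}

\begin{lemma}[Uniqueness]\label{l:unique}
Suppose that $U=V+b_1E_1+b_2E_2$ solves $\sL_0U=0$, where $V$ is slow with exponents in $[-\mu,\infty)$. Then $V=\beta R^\mu\cos\mu\theta+o(R^\mu)$ for some $\beta\in\C$, and
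\begin{equation}\label{e:emit}
b_1=b_2=i\pi c_\mu e^{-i\omega_+}\beta .
\end{equation}
If $\beta=0$, then $U=0$.
\end{lemma}

\begin{proof}
1. The terms of $V$ with the highest power of $R$ form a harmonic function that vanishes on the sides. So that power lies in $\mu\Z\setminus\{0\}$, no logarithm accompanies it, and its coefficient is a Dirichlet eigenfunction in $\theta$. This gives $\beta$, and shows that $V=O(R^{-\mu})$ if $\beta=0$.

2. By Green's formula, $\int(U\partial_RU_\pm-U_\pm\partial_RU)R\,d\theta$ does not depend on $R$. It tends to $0$ as $R\to0$, so it vanishes. Average it over $R\in[R_0,2R_0]$ with a smooth weight and let $R_0\to\infty$. Products of a wave and a slow function disappear after integration by parts in $R$. The pairing of $E_\iota$ with itself is zero, and its pairing with $\bar E_\iota$ tends to $-i$. The slow parts contribute $-2\mu c_\mu\beta\int\cos^2\mu\theta\,d\theta=-\pi c_\mu\beta$ for $U_+$, and $0$ for $U_-$. Thus
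\[
-\tfrac i2e^{i\omega_+}(b_1+b_2)-\pi c_\mu\beta=0,\qquad b_1-b_2=0 ,
\]
which is \eqref{e:emit}.

3. If $\beta=0$, then $U=V=O(R^{-\mu})$. The harmonic function $U'=R\partial_RU$ satisfies $(\partial_\nu-1)U'=U$. Green's formula for $U'$ and $\bar U$ shows that $\int|U|^2$ over the sides is zero. So $U=0$ by the maximum principle.
\end{proof}

\section{Waves along an edge}\label{s:edge}

From now on $h=\lambda^{-1}$. The goal of this section is to attach to each end of an edge a wave that leaves the vertex, and to normalize it by local data.

Extend the edge smoothly a little beyond its endpoints. An almost analytic extension of arclength gives coordinates $(x,y)$ near it with the following properties. The edge is $\{y=0,\ 0\le x\le\ell_e\}$, the end $\iota$ is at $x=0$, and $y>0$ on the side of $\cP$. Moreover,
\[
\Delta=\rho^{-2}(\partial_x^2+\partial_y^2)+O(y^\infty),\qquad \rho=1-\kappa y+\cdots .
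\]
The Taylor coefficients of $\rho$ are polynomials in $\kappa$ and its derivatives. Give $\kappa^{(i)}$ the weight $i+1$ and $M^2$ the weight $2$.

\begin{lemma}\label{l:wkb}
There are functions $w_\iota=\exp(i\lambda(x+iy)+B)$, with $B\sim\sum_{k\ge1}h^kB_k(x,y)$, such that:
\begin{enumerate}
\item[(i)] $w_\iota$ solves \eqref{e:stek} with $\sigma=\lambda$ near the edge, up to $O(h^\infty)$ in $C^\infty$;
\item[(ii)] $2\Im\int\bar w_\iota\,\partial_xw_\iota\,dy=1+O(h^\infty)$ for every $x$, and $w_\iota(0,0)>0$;
\item[(iii)] $w_{\bar\iota}=e^{i\Theta_e}\bar w_\iota$, where $\Theta_e$ satisfies \eqref{e:Theta};
\item[(iv)] $\partial^\beta B_k(0,0)$ is a polynomial of weight $k+|\beta|$ that is divisible by $M^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y^Ne^{-y/h}=O(h^N)$, property (i) holds if, to infinite order in $h$ and $y$,
\[
2i(\partial_x+i\partial_y)B=h\big(M^2\rho^2-B_{xx}-B_{yy}-B_x^2-B_y^2\big),\qquad B_y|_{y=0}=0 .
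\]
These equations determine the Taylor series in $y$ of $\nabla B_k$ recursively. The coefficients are polynomials of the stated weights, divisible by $M^2$. In particular, $\partial_xB_1=-iM^2/2$ on $y=0$. We take the Borel sum $B$ divisible by $M^2$.

By Green's formula, the flux in (ii) is independent of $x$ up to $O(h^\infty)$. Substituting $y=hy'$ shows that it has an expansion $|w_\iota(x,0)|^2(1+\sum h^kf_k(x))$, where $f_k$ has weight $k$ and is divisible by $M^2$. We choose the free constant $B(0,0)$ to be real and to make the flux equal to $1$. This gives (ii) and (iv).

Put $\Theta_e=\lambda\ell_e+\int_0^{\ell_e}\Im B_x(x,0)\,dx$. Then $e^{i\Theta_e}\bar w_\iota$ has the same form and normalization with respect to the other end, and we take it as $w_{\bar\iota}$.
\end{proof}

At a marked point of a smooth component, $\bar w_\iota$ continues through the vertex as the wave attached to the other end there, up to $O(h^\infty)$. So $\Sigma(\pi)$ is the matching matrix to all orders and nothing needs to be corrected. We treat these components as smooth parts of the boundary, and leave their waves out of the notation in the next two sections.

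\section{Construction of the scattering matrix to all orders}\label{s:construct}

In this section we construct $S$ and the corresponding approximate solutions.

\outline
Cutting off the waves near a corner produces an error at the scale $r\sim h$. We remove its leading term with Lemma~\ref{l:exist}, which adds an outgoing wave and a slow function. The slow function produces an error at the scale $r\sim1$, whose leading term we remove by solving a Dirichlet problem. We then repeat.

\subsection{Two-scale expansions}\label{s:spaces}
Extend $r$ to a function on $\overline\cP$ that is smooth and positive away from the corners. Put $R=r/h$, fix a small $r_0>0$, and set
\[
\sL u=\Big(r^2(\Delta-M^2)u,\ \frac r{r+h}(h\partial_\nu-1)u\big|_{\partial\cP}\Big).
\]
Near $x_j$, the operators $r^2(\Delta-M^2)$ and $r\partial_\nu$ are polynomials in $r\partial_r$ and $\partial_\theta$ with coefficients smooth in $(r,\theta)$. So $\sL\sim\sum_{k\ge0}h^k\sL_k$ in the variables $(R,\theta)$. Here $\sL_0$ is the operator of Section~\ref{s:wedge} with $\alpha=\alpha_j$, and $\sL_k$ depends only on $M$ and the $(k+1)$-jet.

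Introduce polar coordinates at the corners, and blow up $\{r=h=0\}$ in the product of the resulting space with $[0,1)_h$. This gives an \emph{inner face} for each corner, with coordinates $(R,\theta)$, and an \emph{outer face}, with coordinate $z\in\cP$. Their defining functions are $r+h$ and $h/(r+h)$.

Let $\cA^{\gamma_1,\gamma_2}$ be the space of functions that are smooth up to the edges and polyhomogeneous at these faces, with exponents in $\cE\cap[\gamma_1,\infty)$ at the inner faces and in $\cE\cap[\gamma_2,\infty)$ at the outer face. Any finite number of logarithms is allowed for each exponent. For $R\le1$, the coefficients and remainders take values in $\cC$. We write $\dot\cA^{\gamma_1,\gamma_2}$ if they take values in $\dot\cC$, and use the same notation for pairs of interior and boundary data. Then $\sL:\cA^{\gamma_1,\gamma_2}\to\dot\cA^{\gamma_1,\gamma_2}$. The leading part of $\sL$ is $\sL_0$ at an inner face, and is $v\mapsto(r^2(\Delta-M^2)v,-v|_{\partial\cP})$ at the outer face.

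We use asymptotic summation and the following standard properties of polyhomogeneous functions, see \cite[Section 2]{Gr}.
\begin{enumerate}
\item[(A1)] Each $v\in\cA^{\gamma_1,\gamma_2}$ has inner and outer expansions
\[
v\sim\sum_{\gamma\ge\gamma_1,\,p}h^\gamma(\log h)^pV_{\gamma,p}(R,\theta),\qquad v\sim\sum_{\gamma\ge\gamma_2,\,p}h^\gamma(\log h)^pv_{\gamma,p}(z).
\]
The function $V_{\gamma,p}$ is slow, with powers $R^{\gamma-\gamma'}$, where $\gamma_2\le\gamma'\in\cE$. The function $v_{\gamma,p}$ has an expansion at each corner with powers $r^{\gamma'-\gamma}$, where $\gamma_1\le\gamma'\in\cE$. The two double series agree under $r=hR$.
\item[(A2)] Conversely, for functions $V_{\gamma,p}$ and $v_{\gamma,p}$ of these types,
\[
h^\gamma(\log h)^p\chi(r/r_0)V_{\gamma,p}\in\cA^{\gamma,\gamma_2},\qquad h^\gamma(\log h)^p(1-\chi(R))v_{\gamma,p}\in\cA^{\gamma_1,\gamma}.
\]
\end{enumerate}
We also use the theory of the Dirichlet problem in domains with corners \cite{Ko,Dau}, in this form.
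\begin{enumerate}
\item[(D)] Let $\cF\subset(0,\infty)$ be locally finite, contain every $\mu_j\N$, and satisfy $\cF+1\subset\cF$. Let $f$ and $f_\partial$ be smooth away from the corners, with expansions there in terms $r^c(\log r)^qY(\theta)$, $c\in\cF$. Then the $H^1$ solution of $r^2(\Delta-M^2)v=f$, $v|_{\partial\cP}=f_\partial$, has an expansion of the same kind.
\end{enumerate}
To construct $\zeta_k$, solve for its formal expansion at $x_k$ up to a positive power of $r$, cut off, and remove the error by (D).

\subsection{Cut-off waves}
For each end $\iota$ choose a real cutoff $\psi_\iota$ supported in a thin collar of the first two thirds of the edge. We ask that $\psi_\iota=\chi(8\vartheta_\iota/\alpha_j)$ for $r\le2r_0$, and that $\psi_\iota+\psi_{\bar\iota}=1$ near the edge. Put
\[
\tilde w_\iota=(1-\chi(R))\psi_\iota w_\iota,\qquad f_\iota=\chi(r/r_0)\sL\tilde w_\iota,\qquad g_\iota=(1-\chi(r/r_0))\sL\tilde w_\iota .
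\]
Up to $O(h^\infty)$, the term $f_\iota$ consists of commutators with the cutoffs. They are supported where $R\le2$ or $y\ge cr$. In the latter region $w_\iota=\exp(iR(x+iy)/r+B)$, and $(x+iy)/r$ is smooth in $(r,\theta)$ with imaginary part at least $c$. Therefore
\[
f_\iota\in\dot\cA^{0,\infty},\qquad f_\iota\sim\sum_{k\ge0}h^kF_{\iota,k}(R,\theta),\qquad F_{\iota,0}=\sL_0E_\iota .
\]
By Lemma~\ref{l:wkb}(iv), $F_{\iota,k}$ depends only on $M$ and the $(k+1)$-jet. Neither $\sL_1$ nor $F_{\iota,1}$ involves $M$, and both are linear in $(\kappa_{j,1},\kappa_{j,2})$.

The term $g_\iota$ is $O(\lambda)$, and it is $O(h^\infty)$ away from the middle third of the edge. By Lemma~\ref{l:wkb}(iii),
\begin{equation}\label{e:gmatch}
g_\iota+e^{i\Theta_e}\bar g_{\bar\iota}=O(h^\infty).
\end{equation}

\subsection{The approximate solutions}

\begin{proposition}\label{p:construct}
There are unitary matrices $S(\lambda)$ satisfying \eqref{e:Sexp}, and functions $v_a\in\cA^{0,0}$ depending linearly on $a\in\C^{2J}$, such that
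\[
u_a=\sum_\iota\big(a_\iota\overline{\tilde w_\iota}+(Sa)_\iota\tilde w_\iota\big)+v_a
\]
satisfies
\begin{equation}\label{e:Lu}
\sL u_a-\sum_\iota(a-T_\Theta Sa)_\iota\,\bar g_\iota\in\dot\cA^{\infty,\infty}.
\end{equation}
All coefficients are smooth in $M^2\in[0,M_0^2]$.
\end{proposition}

\begin{proof}
1. We construct $b=Sa$ and $v$ so that
\begin{equation}\label{e:err}
f:=\sL v+\sum_\iota(a_\iota\bar f_\iota+b_\iota f_\iota)\in\dot\cA^{\infty,\infty}.
\end{equation}
For $b=0$ and $v=0$ we have $f\in\dot\cA^{0,0}$. Suppose that $f\in\dot\cA^{\gamma,\gamma}$, and let $\gamma^+$ be the next element of $\cE$ after $\gamma$.

By (A1), the inner coefficients of $f$ of order $h^\gamma(\log h)^p$ have exponents in $(\cE-\gamma)\cap[0,\infty)$. Lemma~\ref{l:exist} applies to this set. It writes each coefficient as $\sL_0(V+\sum b_\iota'E_\iota)$. Subtract $h^\gamma(\log h)^p\chi(r/r_0)V$ from $v$ and $h^\gamma(\log h)^pb'$ from $b$, for every $p$ and every corner. By (A2), the new error lies in $\dot\cA^{\gamma^+,\gamma}$.

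Its outer coefficients of order $h^\gamma(\log h)^p$ have exponents in $(\cE-\gamma)\cap(0,\infty)$. Solve the corresponding Dirichlet problems by (D), and subtract the functions given by (A2) from $v$. The error now lies in $\dot\cA^{\gamma^+,\gamma^+}$.

Since $\cE$ is locally finite, induction and asymptotic summation give \eqref{e:err}. Each step is linear in $a$ and smooth in $M^2$. Now \eqref{e:Lu} follows from \eqref{e:err} and \eqref{e:gmatch}.

2. We show that $|b|^2=|a|^2+O(h^\infty)|a|^2$. Let $|a|=1$ and $u=u_a$. Since $\nabla u=O(r^{\delta-1})$ at the corners for some $\delta>0$, Green's formula gives
\[
\Im\Big(\int_\cP\bar u\,(\Delta-M^2)u-\int_{\partial\cP}\bar u\,(\partial_\nu-\lambda)u\Big)=0 .
\]
Up to $O(h^\infty)$, only boxes in the $(x,y)$ coordinates around the middle thirds of the edges contribute. In such a box write $u=u'+v$, where $u'$ is the sum of the waves. Then $\sL v=O(h^\infty)$ there. The pairing of $\sL u'$ with $v$ is $O(h^\infty)$ by integration by parts in $x$, because $v$ does not oscillate. So $u$ may be replaced by $u'$.

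Green's formula in the box leaves the fluxes of $u'$ through its two lateral sides. On the side nearer to the end $\iota$ we have $u'=a_\iota\bar w_\iota+b_\iota w_\iota+O(h^\infty)$. By Lemma~\ref{l:wkb}(ii), the flux into the box there is $\frac12(|b_\iota|^2-|a_\iota|^2)+O(h^\infty)$. Summing over $\iota$ proves the claim.

Finally, replace $S$ by $S(S^*S)^{-1/2}$. This changes it by $O(h^\infty)$.
\end{proof}

\section{The first terms of the scattering matrix}\label{s:terms}

Here we prove \eqref{e:first} and compute the trace of the first correction.

\outline
The outer expansion of $v_a$ starts at order $h^{\mu_*}$. Hence the inner term of order $h^\gamma$ grows at most like $R^{\gamma-\mu_*}$, up to logarithms. For $\gamma<2\mu_*$, Lemma~\ref{l:unique} shows that it is determined by local data. For $\gamma=2\mu_*$, formula \eqref{e:emit} gives the nonlocal part.

\begin{proposition}\label{p:first}
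The matrix $S$ satisfies \eqref{e:first}, with coefficients as described in Theorem~\ref{t:main}. The coefficients are smooth in $M^2$, and $\Sigma_{j,1}$ does not depend on $M$. The matrix $G$ is real and symmetric.
\end{proposition}

\begin{proof}
1. Fix a corner $x_j$, and let $a^j=(a^j_1,a^j_2)$ be the corresponding part of $a$. Let $V_{\gamma,p}$ be the inner coefficients of $v_a$ at $x_j$, and $b^{\gamma,p}\in\C^2$ the coefficients of $(Sa)^j$. By \eqref{e:err},
\begin{equation}\label{e:rec}
\sL_0\Big(V_{\gamma,p}+\sum_\iota b_\iota^{\gamma,p}E_\iota\Big)=-\sum_{k\ge1}\Big(\sL_kV_{\gamma-k,p}+\sum_\iota b_\iota^{\gamma-k,p}F_{\iota,k}\Big)-\sum_\iota a^j_\iota\bar F_{\iota,\gamma},
\end{equation}
where the last sum is present only if $\gamma\in\N_0$ and $p=0$.

The functions $V_{0,p}$ grow at most logarithmically. By Lemmas~\ref{l:peters} and~\ref{l:unique}, the terms with $\gamma=0$ and $p\ge1$ vanish, $b^{0,0}=\Sigma(\alpha_j)a^j$, and
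\begin{equation}\label{e:beta}
V_{0,0}=\beta_jR^{-\mu_j}\cos\mu_j\theta+o(R^{-\mu_j}),\qquad \beta_j=c_{\mu_j}e^{-i\omega_+}(a^j_1+a^j_2).
\end{equation}

2. Let $\gamma$ be the lowest order in the outer expansion of $v_a$. Since $f_\iota\in\dot\cA^{0,\infty}$, each $v_{\gamma,p}$ solves the homogeneous Dirichlet problem. By (A1) it is $O(r^{-\gamma}|\log r|^q)$. Its leading power of $r$ at $x_j$ lies in $\mu_j\Z\setminus\{0\}$ and carries no logarithm.

If $\gamma<\mu_*$, these leading powers are positive, so $v_{\gamma,p}\in H^1_0(\cP)$ and $v_{\gamma,p}=0$. Thus $v_a\in\cA^{0,\mu_*}$. The same argument shows that each $v_{\mu_*,p}$ is a combination of the $\zeta_k$. Matching with \eqref{e:beta} gives
\begin{equation}\label{e:outer}
v_{\mu_*,0}=\sum_{k\text{ maximal}}\beta_k\zeta_k,\qquad v_{\mu_*,p}=0\quad(p\ge1).
\end{equation}

3. By (A1), $V_{\gamma,p}=O(R^{\gamma-\mu_*}(\log R)^q)$. Suppose that $\gamma<2\mu_*$, or that $\gamma=2\mu_*$ and $x_j$ is not maximal. Then $V_{\gamma,p}=o(R^{\mu_j})$. By Lemma~\ref{l:unique}, the pair $(V_{\gamma,p},b^{\gamma,p})$ is determined by the right side of \eqref{e:rec}. By induction, it vanishes unless $p=0$ and $\gamma=k$ is an integer. In that case it is determined by $a^j$, $M$ and the $(k+1)$-jet, and we define $\Sigma_{j,k}a^j=b^{k,0}$. For $k=1$ the equation does not involve $M$.

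4. Let $x_j$ be maximal and write $\mu=\mu_*$. The terms of $\zeta_j$ at $x_j$ below order $r^\mu$ are $r^{n-\mu}Y_n(\theta)$, $0\le n<2\mu$. For $n\ge1$, $Y_n$ solves a Dirichlet problem for $\partial_\theta^2+(n-\mu)^2$. This problem is uniquely solvable because $|n-\mu|<\mu$, so $Y_n$ is determined by $M$ and the $(n+1)$-jet. If $2\mu\in\N$, the next step is resonant. It produces a term $r^\mu(d_j\log r\,\cos\mu\theta+Y^\perp)$ with $Y^\perp\perp\cos\mu\theta$, determined by $M$ and the $(2\mu+1)$-jet. If $2\mu\notin\N$, put $d_j=0$ and $Y^\perp=0$. For $k\ne j$, the expansion of $\zeta_k$ at $x_j$ starts with $G_{jk}r^\mu\cos\mu\theta$. Hence the terms of order $r^\mu$ in $v_{\mu,0}$ are
\[
r^\mu\Big(\big((G\beta)_j+\beta_jd_j\log r\big)\cos\mu\theta+\beta_jY^\perp\Big).
\]
Multiplying by $h^\mu$ and substituting $r=hR$ gives the terms of order $R^\mu$ in the $V_{2\mu,p}$.

For $p\ge1$, equation \eqref{e:rec} with $\gamma=2\mu$ is homogeneous by Step 3. So Lemma~\ref{l:unique} gives $b^{2\mu,p}=0$ for $p\ge2$, and
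\[
b^{2\mu,1}=i\pi c_\mu e^{-i\omega_+}d_j\beta_j\,(1,1)=:-\Sigma_j'a^j .
\]
This vanishes unless $2\mu\in\N$ and $c_\mu\ne0$, that is, unless $2\mu$ is an odd integer.

Now let $p=0$. If $2\mu\notin\N$, the equation is again homogeneous, and $b^{2\mu,0}$ equals
\begin{equation}\label{e:nonloc}
i\pi c_\mu e^{-i\omega_+}(G\beta)_j\,(1,1)=i\pi c_\mu^2\,(S^0\mathbf Ga)^j .
\end{equation}
If $2\mu\in\N$, compare two pairs $(\cP,a)$ with the same $a^j$, $M$ and $(2\mu+1)$-jet at a maximal corner $x_j$. The difference of their solutions of \eqref{e:rec} solves the homogeneous equation. Its leading coefficient is the difference of the two values of $(G\beta)_j$. By \eqref{e:emit}, $b^{2\mu,0}$ minus \eqref{e:nonloc} is the same for both pairs. We define this quantity to be $\Sigma_{j,2\mu}a^j$.

Since $\pi c_\mu^2=\pi\mu/\Gamma(1-\mu)^2$ and $\cE$ is locally finite, \eqref{e:first} follows.

5. If $M=0$ and the $(k+1)$-jet is that of a straight wedge, then $\sL_{k'}$ and $F_{\iota,k'}$ vanish for $1\le k'\le k$. If $k=2\mu$, so do $d_j$ and $Y^\perp$. Hence the corresponding local coefficients vanish.

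The functions $\zeta_k$ are real. For $j\neq k$, Green's formula for $\zeta_j$ and $\zeta_k$ has contributions only from small arcs around $x_j$ and $x_k$. It gives $\pi G_{jk}=\pi G_{kj}$.
\end{proof}

\begin{lemma}\label{l:trace}
We have $\tr\big(\Sigma(\alpha_j)^{-1}\Sigma_{j,1}\big)=-\frac i6(\mu_j^2-1)(\kappa_{j,1}+\kappa_{j,2})\cot\frac{\alpha_j}2$.
\end{lemma}

\begin{proof}
1. Drop the index $j$ from $\alpha_j$ and $\mu_j$. By \eqref{e:rec} and uniqueness, $\Sigma_{j,1}$ is linear in $(\kappa_{j,1},\kappa_{j,2})$. By reflection, the trace is symmetric in these two numbers. So we may take $M=0$ and a corner that is the image of the wedge under $Z\mapsto Z+cZ^2$, with $c\in\R$. Both curvatures are then $\kappa=-2c\sin\frac\alpha2$. On the sides, the derivative of the map has modulus $1+\varrho|Z|+O(|Z|^2)$, where
\[
\varrho=2c\cos\tfrac\alpha2=-\kappa\cot\tfrac\alpha2 .
\]
By symmetry, $\Sigma_{j,1}$ acts on $(1,\pm1)$ as multiplication by some number $e^{-2i\omega_\pm}\tau_\pm$.

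Passing to the polar coordinates of $Z$ is a smooth change of the variables $(r,\theta)$, so it preserves the spaces $\cA$. Take $a^j$ to be the incoming amplitudes of $U_\pm$. In the new variables, the inner expansion of $u_a$ begins with $U_\pm+hU'$. Here $U'$ is harmonic, has the parity of $U_\pm$, and satisfies $(\partial_\nu-1)U'=\varrho RU_\pm$. Arclength equals $|Z|+\varrho|Z|^2/2+O(|Z|^3)$. So the oscillating part of $U'$ on the first side is
\[
\tfrac12e^{-i\omega_\pm}\big(\tau_\pm+\tfrac i2\varrho R^2\big)e^{iR}-\tfrac i4e^{i\omega_\pm}\varrho R^2e^{-iR}.
\]
The slow part of $U'$ is $o(R^\mu)$. It is harmonic up to rapidly decreasing terms, and its boundary data are $O(R^{-\mu})$. Looking at its leading term shows that it is $O(R^{-\mu+\e})$ for every $\e>0$.

2. Let $\hat u$ be the Mellin transform of $U'$ on the first side, and drop the sign $\pm$. Then $\hat u$ is holomorphic in $-\frac12<\Re s<\mu$, apart from a simple pole at $0$ in the even case. As in Lemma~\ref{l:inv}, the boundary condition gives $m(s)\hat u(s)-\hat u(s+1)=\varrho\phi(s+2)$. Thus $\Phi=\hat u/\phi$ is holomorphic in $-\frac12<\Re s\le\frac12$ and satisfies
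\[
\Phi(s-1)-\Phi(s)=\varrho\,m(s).
\]
Hence $\Phi$ is holomorphic in $-1\le\Re s\le0$. The oscillating part of $U'$ and Lemma~\ref{l:phi} give
\[
\Phi=\tfrac i2\varrho s(s+1)+o(1)\ \ (t\to+\infty),\qquad \Phi=\tau-\tfrac i2\varrho s(s+1)+o(1)\ \ (t\to-\infty).
\]
Cauchy's theorem on the rectangle $[-1,0]\times[-N,N]$ now yields
\[
i\varrho\int_{-N}^Nm(it)\,dt=\tau+i\varrho\big(N^2+\tfrac16\big)+o(1).
\]
Since $m_+(it)=t\tanh(t\alpha/2)$ and $m_-(it)=t\coth(t\alpha/2)$, the integral $\int_\R(m_\pm(it)-|t|)\,dt$ equals $-\mu^2/3$ and $2\mu^2/3$ respectively. Therefore
\[
\tau_+=-\tfrac i6\varrho(2\mu^2+1),\qquad \tau_-=\tfrac i6\varrho(4\mu^2-1).
\]
The trace is $\tau_++\tau_-=\frac i3\varrho(\mu^2-1)$, as claimed.
\end{proof}

\section{Approximation of the Steklov spectrum}\label{s:spec}

In this section we prove Theorems~\ref{t:main} and~\ref{t:local}.

\outline
As in \cite{GMW}, we use that the eigenvalues of an admissible family rotate monotonically on the unit circle. A group of $m$ nearby roots gives an $m$-dimensional space of quasimodes, and hence at least $m$ Steklov eigenvalues. By \eqref{e:rough} there is no room for any others.

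\subsection{Roots of admissible families}

\begin{lemma}\label{l:roots}
Let $W$ and $W'$ be admissible. The large roots of $W$ have a unique nondecreasing labeling with $\lambda_n(W)-\lambda_n^0\to0$. There are $c,C>0$ such that, for large $n$ and $\lambda$:
\begin{enumerate}
\item[(i)] $\lambda_{n+2J}(W)-\lambda_n(W)\ge c$, and $[\lambda,\lambda+\Lambda]$ contains $\Lambda L/\pi+O(1)+o(\Lambda)$ roots as $\lambda\to\infty$;
\item[(ii)] $|\lambda_n(W')-\lambda_n(W)|\le C\|(W'-W)(\lambda_n(W))\|$;
\item[(iii)] if $\eta\le c$ and $[\lambda-\eta,\lambda+\eta]$ contains $m$ roots, then $|(I-W(\lambda))a|\le C\eta|a|$ for all $a$ in some $m$-dimensional subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a smooth path of unitary matrices, the arguments of the eigenvalues can be listed as Lipschitz functions $\xi_k$, $k\in\Z$, with $\xi_k\le\xi_{k+1}$ and $\xi_{k+2J}=\xi_k+2\pi$. Their derivatives lie between the extreme eigenvalues of $-iW^*\dot W$. For an admissible family,
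\[
-iW^*\partial_\lambda W=A+o(1),\qquad A=(S^0)^*\operatorname{diag}(\ell_e)S^0>0,\qquad \tr A=2L .
\]
So $c\le\partial_\lambda\xi_k\le C$, and each $\xi_{-n}$ with $n$ large has exactly one zero. These zeros are the roots. This gives (iii) and the first part of (i). The second part follows since $\sum_{k=1}^{2J}\partial_\lambda\xi_k=2L+o(1)$.

Index the $\xi_k$ for $W^0$ so that $\xi_{-n}(\lambda_n^0)=0$. For fixed large $\lambda$, the path $W\exp(t\log(W^*W'))$, $0\le t\le1$, moves each $\xi_k$ by at most $C\|W'-W\|$. Applied to the pair $W^0,W$, this gives the labeling, which is unique by (i). Applied to the pair $W,W'$, it gives (ii).
\end{proof}

Put $W=T_\Theta S$. By \eqref{e:Theta} and \eqref{e:first}, and since $2\mu_*>1$, both $W-W^0$ and its derivative are $O(\lambda^{-1})$. So $W$ is admissible. We write $\lambda_n=\lambda_n(W)$.

\begin{lemma}[Quasimodes]\label{l:quasi}
Fix $N$, and let $\lambda$ be large and $\lambda^{-N}\le\eta\le\lambda^{-2}$. If $[\lambda-\eta,\lambda+\eta]$ contains $m$ roots of $W$, then $[\lambda-\lambda^2\eta,\lambda+\lambda^2\eta]$ contains at least $m$ eigenvalues of \eqref{e:stek}.
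\end{lemma}

\begin{proof}
Let $a$ lie in the subspace given by Lemma~\ref{l:roots}(iii). On a fixed segment in the first third of an edge,
\[
u_a=a_\iota e^{-i\lambda x}+(Sa)_\iota e^{i\lambda x}+o(|a|),
\]
because $v_a\in\cA^{0,\mu_*}$. Hence $\|u_a\|_{L^2(\partial\cP)}\ge c|a|$.

The remainder in \eqref{e:Lu} contributes $O(h^\infty r^{-7/4})$ to $(\Delta-M^2)u_a$ and $O(h^\infty r^{-3/4})$ to $(\partial_\nu-\lambda)u_a$. Both are $O(h^\infty)$ in the dual of $H^1(\cP)$ by Sobolev embedding. So, for $\varphi\in H^1(\cP)$,
\[
\Big|\int_\cP(\nabla u_a\cdot\nabla\bar\varphi+M^2u_a\bar\varphi)-\lambda\int_{\partial\cP}u_a\bar\varphi\Big|\le C\lambda\eta|a|\,\|\varphi\|_{H^1}.
\]
Let $u_n$ be the coefficients of $u_a|_{\partial\cP}$ in an orthonormal basis of boundary values of eigenfunctions. If $\varphi$ is a finite combination of eigenfunctions with coefficients $\varphi_n$, then $\|\varphi\|_{H^1}^2\le C\sum(1+\sigma_n)|\varphi_n|^2$. By duality,
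\[
\sum_n\frac{(\sigma_n-\lambda)^2}{1+\sigma_n}|u_n|^2\le C\lambda^2\eta^2|a|^2 .
\]
Therefore the sum of $|u_n|^2$ over $|\sigma_n-\lambda|>\lambda^2\eta$ is at most $C\lambda^{-1}|a|^2$. For large $\lambda$, the map sending $a$ to the remaining coefficients is injective.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:local}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to prove \eqref{e:main}. Fix $N\ge2$, let $n$ be large, and put $\lambda=\lambda_n$.

1. By Lemma~\ref{l:roots}(i), the root $\lambda_n$ belongs to a block $\lambda_{n_1},\dots,\lambda_{n_2}$ of at most $2J$ consecutive roots that is separated from all other roots by at least $c/(2J)$. We may take the gaps inside the block to be smaller than $c/(2J)$. By \eqref{e:rough}, $\sigma_k-\lambda_k\to0$. So the only eigenvalues within $c/(4J)$ of the block are $\sigma_{n_1},\dots,\sigma_{n_2}$.

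2. Put $d_i=\lambda^{-N-3i}$. There are fewer than $2J$ gaps inside the block. So for some $0\le i<2J$, none of them has length in $(d_{i+1},d_i]$. Split the block at the gaps longer than $d_i$. Each of the resulting groups has diameter at most $\eta=2Jd_{i+1}$.

By Lemma~\ref{l:quasi}, a group of $m$ roots has at least $m$ eigenvalues within $C\lambda^2\eta=O(d_i/\lambda)$ of it. These neighborhoods of the groups are disjoint. By Step 1, each contains exactly as many eigenvalues as roots, with the same labels. Thus $|\sigma_n-\lambda_n|\le C\lambda^{-N-1}$. Since $\lambda_n\sim\pi n/L$, this proves \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
We combine \eqref{e:main} with Lemma~\ref{l:roots}(ii). The bound $W-W^0=O(\lambda^{-1})$ gives \eqref{e:sharp1}.

By \eqref{e:first}, the truncated direct sum differs from $S$ by $O(\delta_n)$ when $\lambda$ is comparable to $n$. Since $S$ is unitary, so does its polar factor. This gives \eqref{e:sharp2}. If $\mu_*\in\N$, then $1/\Gamma(1-\mu_*)=0$, which gives the last assertion of the theorem.

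For \eqref{e:sharp3}, consider the admissible family $W_0^{k_0}(\sqrt{\lambda^2-M^2})$, whose roots are $\sqrt{\lambda_n(W_0^{k_0})^2+M^2}$. It differs from $W_M^{k_0}(\lambda)$ by $O(M^2\lambda^{-2})$. Indeed, $\Theta_e=\ell_e\sqrt{\lambda^2-M^2}+O(M^2\lambda^{-2})$. The local coefficients are smooth in $M^2$, the matrix $\Sigma_{j,1}$ does not depend on $M$, and $\Sigma'_j=0$ unless $2\mu_*\ge3$.
\end{proof}

\section{Mean values and optimality}\label{s:mean}

We finish by proving Theorem~\ref{t:optimal}. The main step shows that a small perturbation of the secular matrix moves the roots, on average, by an amount proportional to its trace.

\begin{lemma}\label{l:mean}
Let $W=T_\Theta S$ and $W'$ be admissible, where $\Theta-\lambda\ell$ and $S-S^0$ have expansions in negative powers of $\lambda$ and powers of $\log\lambda$. Suppose that $W^{-1}W'=I+i\lambda^{-\gamma}H+o(\lambda^{-\gamma})$, with $\gamma>0$ and $H$ a constant Hermitian matrix. Then
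\[
\Av\big(\lambda_n(W)^\gamma(\lambda_n(W')-\lambda_n(W))\big)=-\frac{\tr H}{2L}.
\]
\end{lemma}

\begin{proof}
1. By Lemma~\ref{l:roots}(ii), we may change both families by $o(\lambda^{-\gamma})$. So we truncate the expansions of $\Theta$ and $\log((S^0)^*S)$, and take $W'=We^{i\lambda^{-\gamma}H}$. Both families are then unitary for real $\lambda$ and holomorphic for $\Re\lambda\gg1$. In any strip $|\Im\lambda|\le K$ we have $W^{-1}\partial_\lambda W=iA+o(1)$, and the same holds for $W'$. Hence
\[
\|W(\lambda)^{\pm1}\|\le e^{-c|\Im\lambda|}\qquad\text{for }0\le\pm\Im\lambda\le K,
\]
with $c$ independent of $K$, and likewise for $W'$. So the zeros of $\det(I-W)$ and $\det(I-W')$ are real. Their orders are the multiplicities of the roots, because the analytic branches of the eigenvalue arguments have positive derivatives.

2. Fix large $K$ and $\Lambda$. By Lemma~\ref{l:roots}(i), a half-line can be divided into intervals of length $\Lambda+O(1)$ whose endpoints are at distance at least $c$ from the roots of $W$. For such an interval $I_0$, the matrix $(I-W)^{-1}$ is bounded on the boundary of the rectangle $I_0+i[-K,K]$, independently of $K$ and $\Lambda$. On this boundary,
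\[
\mathcal D:=\log\frac{\det(I-W')}{\det(I-W)}=-i\lambda^{-\gamma}\Big(\tr\big((I-W)^{-1}WH\big)+o(1)\Big)
\]
as $\Re\lambda\to\infty$. The trace is $O(e^{-cK})$ on the upper side, and is $-\tr H+O(e^{-cK})$ on the lower side. By the argument principle, for any $\lambda\in I_0$,
\[
\sum_{\lambda_n(W)\in I_0}(\lambda_n(W')-\lambda_n(W))=-\frac1{2\pi i}\oint\mathcal D=-\lambda^{-\gamma}\Big(\frac\Lambda{2\pi}\tr H+O(\Lambda e^{-cK}+K)+o(1)\Big).
\]
The interval contains $\Lambda L/\pi+O(1)$ roots, and each term of the sum is $O(\lambda^{-\gamma})$. Average over the intervals, then let $\Lambda\to\infty$, and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:optimal}]
1. By \eqref{e:Theta} and \eqref{e:first},
\[
(W^0)^{-1}T_\Theta S=I+i\lambda^{-1}H+o(\lambda^{-1}),\qquad H=-\tfrac{M^2}2A-i\bigoplus_j\Sigma(\alpha_j)^{-1}\Sigma_{j,1}.
\]
The matrix $H$ is Hermitian, since the left side is unitary. Now \eqref{e:mean1} follows from \eqref{e:main}, Lemmas~\ref{l:trace} and~\ref{l:mean}, and $\tr A=2L$.

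Since $\mathbf G$ is Hermitian, \eqref{e:first} shows that for $k_0\ge2\mu_*$ the truncated direct sum is unitary up to $o(\lambda^{-2\mu_*})$. Hence
\[
(W_M^{k_0})^{-1}T_\Theta S=I+i\lambda^{-2\mu_*}\pi c_{\mu_*}^2\mathbf G+o(\lambda^{-2\mu_*}).
\]
As $\tr\mathbf G=2\sum_jG_{jj}$, Lemma~\ref{l:mean} gives \eqref{e:mean2}. The sequence averaged in \eqref{e:mean2} is bounded, so we may replace $\sigma_n^{2\mu_*}$ there by $(\pi n/L)^{2\mu_*}$. From now on $\mu_*\notin\N$, so that $c_{\mu_*}\ne0$.

2. In case (i) we have $W_0^{k_0}=W^0$, and the upper bound is \eqref{e:sharp2}. Let $x_j$ be maximal. The polygon lies in the wedge with vertex $x_j$. So $r^{-\mu_*}\cos\mu_*\theta-\zeta_j$ is a bounded harmonic function on $\cP$ whose boundary values are nonnegative and not identically zero. It is therefore positive in $\cP$, and it vanishes on the two edges at $x_j$. Its first Fourier coefficient on a small arc is $-G_{jj}r^{\mu_*}$. Thus $G_{jj}<0$, and (i) follows from \eqref{e:mean2}.

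3. For (ii), let $D\subset\cP$ be a closed disc, and let $\zeta_j^D$ and $G^D$ refer to $\cP\setminus D$. Extend $\zeta_j^D$ by zero to $D$, and put $v=\zeta_j-\zeta_j^D$. Then $v$ minimizes $Q(v)=\int_\cP(|\nabla v|^2+M^2v^2)$ among the functions in $H_0^1(\cP)$ that equal $\zeta_j$ on $D$. At $x_j$ its leading term is $(G_{jj}-G^D_{jj})r^{\mu_*}\cos\mu_*\theta$.

Write $Q(v)=Q(v,\zeta_j)-Q(v,\zeta_j^D)$ outside a small disc around $x_j$. Integrate by parts, using the equation for $\zeta_j$ in the first term and the equation for $v$ in the second. Only the small arc contributes, and in the limit we obtain
\[
Q(v)=\pi(G_{jj}-G_{jj}^D).
\]
Let $D$ have center $z_0$ and radius $\delta\to0$. The capacity of $D$ with respect to $Q$ is $(2\pi+o(1))/|\log\delta|$. The restriction of $\zeta_j-\zeta_j(z_0)$ to $D$ has an extension of energy $O(\delta^2)$. Therefore
\[
\sum_j(G_{jj}-G^D_{jj})=\frac{2\sum_j\zeta_j(z_0)^2+o(1)}{|\log\delta|},
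\]
where the sums run over the maximal corners. The function $\sum_j\zeta_j^2$ is unbounded, so it is not constant. Hence there are two discs $D,D'$ of the same small radius with $\sum_jG_{jj}^D\ne\sum_jG_{jj}^{D'}$. The polygons $\cP\setminus D$ and $\cP\setminus D'$ have the same $L$, $\alpha_+$ and $W_M^{k_0}$. Subtracting the two formulas \eqref{e:mean2} proves (ii).
\end{proof}

\end{document}
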